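\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KP}[1]{\mathbf{KP}(#1)}

\begin{document}

\title{Knapsack and products of three abelian subgroups in direct powers of the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The \emph{knapsack problem} for a finitely generated (f.g.) group $G$ goes back to Myasnikov, Nikolaev, and Ushakov \cite{MNU}. It asks whether an equation $g_1^{x_1}\cdots g_k^{x_k}=g$ over $G$ can be solved in natural numbers. Lohrey \cite{Loh} found a nilpotent group of large class in which no algorithm answers this question. K\"onig, Lohrey, and Zetzsche \cite{KLZ} brought the class down to two. They showed that, for a suitable direct power $H_3(\Z)^d$ of the discrete Heisenberg group, each of the following is undecidable \cite[Theorems~6.4--6.6]{KLZ}:
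\begin{itemize}
\item membership in a fixed product of cyclic subgroups,
\item the knapsack problem,
\item membership in a fixed product of four f.g.\ abelian subgroups.
\end{itemize}
Mishchenko and Treier \cite{MT} gave another reduction to knapsack in class two, with explicit bounds on the size of the group. Roman'kov \cite{Rom} also proved undecidability for a product of four subgroups of $H_3(\Z)^d$. For two subgroups of a polycyclic group, membership in the product is decidable by a theorem of Lennox and Wilson \cite{LW}. The case of three subgroups was left open in \cite[Remark~6.7]{KLZ}, and we know of no later solution.

In this note we give a shorter proof of all three statements above, which also settles the remaining case. We show:
\begin{itemize}
\item For some $d$, membership in a fixed product of \emph{three} f.g.\ abelian subgroups of $H_3(\Z)^d$ is undecidable (Theorem~\ref{thm-three}).
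\item The results on cyclic subgroups and on knapsack follow by listing generators of these subgroups (Theorems~\ref{thm-cyclic} and~\ref{thm-knapsack}).
\end{itemize}
As in \cite{KLZ}, the only external ingredient is the unsolvability of Hilbert's tenth problem. We do not try to make $d$ small.

The proofs in \cite{KLZ,MT} simulate a multiplication by a commutator, in which each exponent occurs twice. Additional central elements must then force all copies of an exponent to agree. In \cite{KLZ}, a further regrouping into commuting blocks produces the four subgroups. We need none of these steps. We use squaring instead of multiplication, because a square appears in the corner of a single matrix power:
\[
\begin{pmatrix}1&2&1\\0&1&1\\0&0&1\end{pmatrix}^{\!y}
=\begin{pmatrix}1&2y&y^2\\0&1&y\\0&0&1\end{pmatrix}.
\]
In this way a whole Diophantine system fits into one abelian subgroup, with one generator for each unknown. The other two subgroups serve only to erase the entries next to the diagonal.

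Several ingredients are old. Encoding one equation in each direct factor is the framework of \cite{KLZ}, and the quadratic corner entry of a power appears there in the proof that knapsack is decidable for $H_3(\Z)$ itself. Lowering degrees by introducing unknowns for monomials is due to Skolem \cite{Sko}, and recovering products from squares is classical. Lennox and Wilson \cite{LW} already noticed that three factors behave worse than two: a product of three cyclic subgroups of $H_3(\Z)$ need not be closed in the profinite topology.

\section{Direct powers of the Heisenberg group}

The \emph{discrete Heisenberg group} $H_3(\Z)$ consists of the matrices
\[
(a,b,c):=\begin{pmatrix}1&a&c\\0&1&b\\0&0&1\end{pmatrix},\qquad a,b,c\in\Z .
\]
Its direct powers $H_3(\Z)^d$, $d\ge1$, are f.g.\ nilpotent groups of class two. We write their elements as triples $(a,b,c)$ of \emph{vectors} $a,b,c\in\Z^d$. Products and squares of vectors are taken componentwise. The group law then reads
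\begin{equation}\label{eq-law}
(a,b,c)\,(a',b',c')=(a+a',\;b+b',\;c+c'+ab').
\end{equation}
In particular,
\[
A=\{(a,0,0)\mid a\in\Z^d\}\qquad\text{and}\qquad B=\{(0,b,0)\mid b\in\Z^d\}
\]
are subgroups isomorphic to $\Z^d$.

\section{Knapsack and Hilbert's tenth problem}

Let $G$ be a f.g.\ group, whose elements are given as words in a fixed finite set of generators and their inverses. The knapsack problem $\KP{G}$ is:

\medskip\noindent
Input: Elements $g_1,\ldots,g_k,g\in G$.\\
Question: Are there $x_1,\ldots,x_k\in\N$ with $g_1^{x_1}\cdots g_k^{x_k}=g$?

\medskip\noindent
\emph{Membership} in a fixed subset $X\subseteq G$ is the problem of deciding, for an input $g\in G$, whether $g\in X$.

We use Matiyasevich's theorem in the form in which it is used in \cite{KLZ}.

\begin{theorem}[see \cite{Mat}]\label{thm-mat}
There is a polynomial $P\in\Z[x_1,\ldots,x_m]$ whose set of values $P(\Z^m)$ is an undecidable subset of $\Z$.
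\end{theorem}

Subtracting a constant from $P$ only translates this set, so we may assume that $P$ has constant term zero.

\section{Knapsack problems in direct powers of the Heisenberg group}

We first rewrite the equation $P=t$ as a system in which every left-hand side is the square of a linear form plus a linear form. We then read such a system as a membership question in $H_3(\Z)^d$.

\subsection{Equations with one square}

\begin{lemma}\label{lem-squares}
Let $P\in\Z[x_1,\ldots,x_m]$ be nonzero with constant term zero. There are $n,d\ge1$ and linear maps $L,M\colon\Z^n\to\Z^d$ such that for every $t\in\Z$,
\[
t\in P(\Z^m)\iff L(y)^2+M(y)=(t,0,\ldots,0)\ \text{ for some } y\in\Z^n .
\]
\end{lemma}

\begin{proof}
Let $k=\deg P$, let $S$ be the set of monomials in $x_1,\ldots,x_m$ of degree $1,\ldots,k$, and write $P=\sum_{\mu\in S}p_\mu\mu$. Take an unknown $y_\mu$ for each monomial $\mu$ of degree $1,\ldots,2k$, and consider the system
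\begin{align}
\sum_{\mu\in S}p_\mu y_\mu&=t, \label{eq-value}\\
(y_\mu+y_\nu)^2-(y_{\mu\mu}+2y_{\mu\nu}+y_{\nu\nu})&=0\qquad(\mu,\nu\in S). \label{eq-square}
\end{align}
It has the required shape, where the first component of $L$ is zero.

If $P(\xi)=t$ with $\xi\in\Z^m$, then $y_\mu=\mu(\xi)$ is a solution. Conversely, let $y$ be an integer solution. The case $\mu=\nu$ of \eqref{eq-square} gives $y_{\mu\mu}=y_\mu^2$ for all $\mu\in S$, and with this \eqref{eq-square} reduces to $y_{\mu\nu}=y_\mu y_\nu$. Put $\xi=(y_{x_1},\ldots,y_{x_m})$. Induction on the degree yields $y_\mu=\mu(\xi)$ for all $\mu\in S$, so \eqref{eq-value} says that $P(\xi)=t$.
\end{proof}

\subsection{Undecidability for three subgroups and for knapsack}

\begin{theorem}\label{thm-three}
There are a constant $d$ and three fixed f.g.\ abelian subgroups of $H_3(\Z)^d$ such that membership in their product is undecidable.
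\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem-squares} to the polynomial $P$ from Theorem~\ref{thm-mat}, and define
\[
\varphi\colon\Z^n\to H_3(\Z)^d,\qquad \varphi(y)=\bigl(2L(y),\;L(y),\;L(y)^2+M(y)\bigr).
\]
This map is a homomorphism: with $u=L(y)$ and $v=L(y')$, the law \eqref{eq-law} gives
\[
\varphi(y)\varphi(y')=\bigl(2(u+v),\;u+v,\;u^2+v^2+2uv+M(y+y')\bigr)=\varphi(y+y').
\]
Hence $C=\varphi(\Z^n)$ is a f.g.\ abelian subgroup. Again by \eqref{eq-law},
\[
(0,b,0)\,(p,q,r)\,(a,0,0)=(p+a,\;q+b,\;r).
\]
So multiplying by $B$ on the left and by $A$ on the right changes the first two entries arbitrarily and preserves the third. Therefore
\[
BCA=\bigl\{\bigl(a,\;b,\;L(y)^2+M(y)\bigr)\bigm| a,b\in\Z^d,\ y\in\Z^n\bigr\}.
\]
Let $z=(0,0,e)$ with $e=(1,0,\ldots,0)\in\Z^d$. Then $z^t=(0,0,te)$, and Lemma~\ref{lem-squares} shows that for all $t\in\Z$,
\[
z^t\in BCA\iff t\in P(\Z^m).
\]
The condition on the right is undecidable.
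\end{proof}

Adding the trivial subgroup as a fourth factor gives the four-subgroup theorem of \cite{KLZ}. The other two results hold for the same $d$.

\begin{theorem}\label{thm-cyclic}
There are a constant $d$ and fixed elements $g_1,\ldots,g_\lambda\in H_3(\Z)^d$ such that membership in $\langle g_1\rangle\cdots\langle g_\lambda\rangle$ is undecidable.
\end{theorem}

\begin{proof}
An abelian group with generators $h_1,\ldots,h_r$ equals $\langle h_1\rangle\cdots\langle h_r\rangle$. List generators of $B$, then of $C$, then of $A$. The product of the corresponding cyclic subgroups is $BCA$.
\end{proof}

\begin{theorem}\label{thm-knapsack}
There is a constant $d$ for which $\KP{H_3(\Z)^d}$ is undecidable, even if only the right-hand side $g$ varies.
\end{theorem}

\begin{proof}
An element $g$ lies in $\langle g_1\rangle\cdots\langle g_\lambda\rangle$ if and only if
\[
g_1^{x_1}(g_1^{-1})^{x_1'}\cdots g_\lambda^{x_\lambda}(g_\lambda^{-1})^{x_\lambda'}=g
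\]
has a solution in natural numbers. Now apply Theorem~\ref{thm-cyclic}.
\end{proof}

\begin{remark}
Three is the least possible number of subgroups in Theorem~\ref{thm-three}. In a polycyclic group, every product of two subgroups is closed in the profinite topology \cite{LW}, and so has decidable membership; see \cite[Remark~6.7]{KLZ}.
\end{remark}

\begin{remark}
Some form of Matiyasevich's theorem is unavoidable here. By \eqref{eq-law} we have $(a,b,c)^x=\bigl(xa,\,xb,\,xc+\binom{x}{2}ab\bigr)$, so every instance of $\KP{H_3(\Z)^d}$ translates effectively into a system of Diophantine equations. Thus Theorem~\ref{thm-knapsack} itself implies that Hilbert's tenth problem is unsolvable.
\end{remark}

\begin{thebibliography}{9}

\bibitem{KLZ}
D.~K\"onig, M.~Lohrey, and G.~Zetzsche.
Knapsack and subset sum problems in nilpotent, polycyclic, and co-context-free groups.
In \emph{Algebra and Computer Science}, Contemp.\ Math.\ 677, pages 138--153. AMS, 2016.
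Statement numbers refer to arXiv:1507.05145.

\bibitem{LW}
J.~C. Lennox and J.~S. Wilson.
On products of subgroups in polycyclic groups.
\emph{Arch.\ Math.}, 33:305--309, 1979.

\bibitem{Loh}
M.~Lohrey.
Rational subsets of unitriangular groups.
\emph{Internat.\ J.\ Algebra Comput.}, 25(1--2):113--121, 2015.

\bibitem{Mat}
Yu.~V. Matiyasevich.
\emph{Hilbert's Tenth Problem}.
MIT Press, 1993.

\bibitem{MT}
A.~Mishchenko and A.~Treier.
Knapsack problem for nilpotent groups.
\emph{Groups Complex.\ Cryptol.}, 9(1):87--98, 2017.

\bibitem{MNU}
A.~Myasnikov, A.~Nikolaev, and A.~Ushakov.
Knapsack problems in groups.
\emph{Math.\ Comp.}, 84:987--1016, 2015.

\bibitem{Rom}
V.~A. Roman'kov.
On decidability of the product of subgroups membership problem for nilpotent groups.
\emph{J.\ Group Theory}, 28(2):463--473. doi:10.1515/jgth-2023-0119.

\bibitem{Sko}
T.~Skolem.
\emph{Diophantische Gleichungen}.
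Springer, 1938.

\end{thebibliography}

\end{document}
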